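# Attractor Neural Networks without Spurious States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct networks of $N$ binary neurons with pairwise couplings whose only fixed points are $\alpha N$ random patterns and their negatives. Each pattern is recalled exactly from any set of at most $\rho N$ errors, for a constant $\rho>0$. This is possible for all loads $\alpha$ up to a constant larger than 1. For $\alpha<1$ the network also rejects every unfamiliar stimulus in one step and for all later times, and a typical rejected orbit imitates independent coin tosses for a time proportional to $N$. The value 1 is sharp for this kind of rejection. Finally, for $\alpha\le1/9$ spurious states can be avoided even with symmetric couplings.

## 1 Introduction

A memory should recognise what it has seen and should not pretend to recognise anything else. Parisi's lecture [1] turns this into three requests for a neural network. The stored patterns must be stable, they must attract their neighbours, and an unknown stimulus must produce chaotic activity instead of a fixed point. A network that meets all three is there called *cognitive*.

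The first two requests are well understood.

* The Hopfield model [2] works up to $\alpha\approx0.14$ according to replica theory [3], and there are proofs of error correction at smaller loads [4].
* The projection rule stores the patterns exactly for $\alpha<1$ [5].
* Optimal couplings make the patterns fixed points for $\alpha<2$ [6]. (The value quoted in [1] is 1.)

The third request is harder. The Hebb and projection rules both create spurious fixed points [5, 7]. Asymmetry was proposed as a cure in [8], and in the limit of extreme dilution it gives chaos, with imperfect recall below $2/\pi$ patterns per connection [9]. At finite asymmetry the available results are simulations and computations of the mean number of fixed points [10, 11]. Other approaches change the neurons [12], add hidden layers [13], or store specially designed cycles [14]. We know of no published proof that a pairwise network of sign neurons can have a linear number of random patterns as its only fixed points.

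We give such a proof. The construction has two parts.

* Strong couplings of small rank take over when the state is far from all the patterns. They leave only $e^{cN}$ candidates for a spurious fixed point, with $c$ as small as we wish.
* A small fraction of the neurons is arranged in frustrated pairs. Each candidate survives all the pairs with a probability much smaller than $e^{-cN}$.

Couplings orthogonal to the patterns were used earlier to shape basins of attraction [15]. Other borrowed ideas are credited where they appear.

## 2 A Schematic Description of the Network

A state is a vector $\sigma\in\{\pm1\}^N$. The couplings form a real matrix $J$ with **zero diagonal**, and the fields are $h=J\sigma$. An updated neuron takes the sign of its field, and keeps its value if the field vanishes.

As in [1] we consider two dynamics. In one step the neurons are updated either all together (*parallel*) or in the order $1,\dots,N$ (*sequential*). Neuron $i$ is *unstable* if $\sigma_ih_i<0$. A *fixed point* is a state with no unstable neuron.

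The patterns $\xi^1,\dots,\xi^M$, with $M=\lfloor\alpha N\rfloor$, are independent and uniform. The $2M$ states $\pm\xi^\mu$ are the *memories*. We say that $J$ *stores* the patterns if $\xi_i^\mu(J\xi^\mu)_i>0$ for all $i$ and $\mu$. A state is *$x$-far* if it differs from every memory on at least a fraction $x$ of the neurons.

We write $|\cdot|$ for the Euclidean norm of a vector and for the size of a set. The letters $c,C$ denote positive constants independent of $N$. "Whp" means with probability tending to one as $N\to\infty$.

## 3 Associative memory

**Theorem 1.** There is $\alpha_0>1$ such that for every $\alpha\in(0,\alpha_0)$ there is $\rho>0$ with the following property. Whp there is a matrix $J$ that stores the patterns and satisfies:

* **(a)** From every state that differs from a memory on at most $\rho N$ neurons, both dynamics reach that memory in $O(\log N)$ steps.
* **(b)** The memories are the only fixed points.

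Our $J$ is built from the patterns and from auxiliary Gaussian variables.

**Theorem 2.** Let $\alpha<1$ and $\varepsilon>0$. The matrix of Theorem 1 can be chosen, with $\rho$ depending also on $\varepsilon$, so that for some $c>0$ both dynamics satisfy:

* **(c)** Whp, for every $\varepsilon$-far $\sigma(0)$ and every $t\ge1$, we have $\max_\mu|\sigma(t)\cdot\xi^\mu|\le\varepsilon N$, and $\sigma(t)$ has at least $cN$ unstable neurons.
* **(d)** Let an $\varepsilon$-far $\sigma(0)$ be chosen independently of the auxiliary variables. There are independent uniform states $\tau(1),\tau(2),\dots$ such that whp $\sigma(t)$ and $\tau(t)$ differ on at most $\varepsilon N$ neurons for all $1\le t\le cN$.

Conversely, for every $\alpha>1$ there is $\varepsilon>0$ such that whp no $J$ that stores the patterns satisfies the overlap bound in (c) for the parallel dynamics, even at $t=1$.

**Theorem 3.** For $\alpha\le1/9$, whp there is a *symmetric* $J$ that stores the patterns and has the memories as its only fixed points. The sequential dynamics then ends in a memory from every initial state.

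## 4 Random patterns

In this section $N/2\le n\le N$ and $M\le2n$. The patterns are restricted to $n$ neurons and form the columns of an $n\times M$ matrix $X$. We write $E_A$ for the span of the patterns with indices in $A$.

We use concentration for Lipschitz functions of Gaussian variables and for convex Lipschitz functions of independent bounded variables. We also use three standard facts [16, 17].

**(F1)** An $m\times p$ matrix of independent signs with $p\le(1-\delta)m$ has least singular value at least $c\sqrt m$, except with probability $e^{-cm}$, where $c=c(\delta)$. By a union bound this remains true, for small $\theta(\delta)$, after deleting any $\theta m$ rows or adding any $\theta m$ further columns of $X$. Also, with exponentially small failure probability, $\|X\|\le3\sqrt n$ and any $\theta n$ columns of $X$ have least singular value at least $\sqrt n/2$, for a small absolute $\theta$.

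**(F2)** Call a random vector $w\in\mathbb R^n$ *subgaussian* if $\mathbb Ee^{w\cdot v}\le e^{L^2|v|^2/n}$ for all $v$, with $L$ independent of $N$. A matrix with at most $N$ independent subgaussian rows has whp norm at most $CL$. All its $j\times j$ submatrices, for all $j$, have norm at most
$$CL\sqrt{(j/N)\log(eN/j)}.\tag{1}$$
The same bounds hold for $X/\sqrt n$.

**(F3)** The vectors of a $d$-dimensional subspace of $\mathbb R^m$ have at most $(Cm/d)^d$ different sign vectors, zeros allowed.

Odlyzko [18] proved that whp the span of $p\le n-10n/\log n$ random sign vectors contains no sign vectors other than these and their negatives. We need a robust form of this.

**Lemma 1.**

(i) There are absolute constants $\theta_0,c_0>0$ such that whp, for all states $\sigma$ and all $|S|\le\theta_0n$,
$$\operatorname{dist}(\sigma,E_S)\ge c_0\min_{\mu,\pm}|\sigma\mp\xi^\mu|.$$

(ii) Given $\delta,x>0$ there is $c>0$ such that, if $M\le(1-\delta)n$, then with probability $1-e^{-cn}$ every $x$-far state is at distance at least $c\sqrt n$ from the span of the patterns.

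*Proof.* We start with a claim. Given $R,x>0$, there are $\theta,r>0$ such that the following holds with probability $1-e^{-cn}$: if $a$ has at most $\theta n$ nonzero entries, $|a|\le R$ and $|Xa-\sigma|\le r\sqrt n$, then the state $\sigma$ is not $x$-far.

Let $\varphi(u)=\min(||u|-1|,1)$, and let $f$ be the scalar product of $a$ with a random sign vector. The hypothesis gives $n^{-1}\sum_i\varphi((Xa)_i)\le r$. For small $\theta$, Hoeffding's inequality on an $r$-net of the sparse vectors shows that this implies $\mathbb E\varphi(f)\le Cr$, simultaneously for all $a$. Since $(f^2-1)^2\le\varphi(f)(1+|f|)^4$, the Cauchy–Schwarz and Khintchine inequalities give
$$(|a|^2-1)^2+2\Big(|a|^4-\sum_\mu a_\mu^4\Big)=\mathbb E(f^2-1)^2\le C_R\sqrt r.$$
As $r\to0$ this forces $a$ towards a signed basis vector, as in [19]. Since $\|X\|\le3\sqrt n$, the claim follows.

(i) The projection of $\sigma$ on $E_S$ has coefficient vector of norm at most 2. The claim therefore handles $x$-far states for any fixed $x$. Otherwise $\sigma=\pm\xi^\mu+e$, where $e$ has at most $xn$ nonzero entries. For small absolute $x$ and $\theta_0$, (F1) and (1) show that the projection of $e$ on $E_{S\cup\{\mu\}}$ has norm at most $|e|/2$. Hence $\operatorname{dist}(\sigma,E_S)\ge|e|/2$.

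(ii) Suppose that $\sigma$ is $x$-far and $|Xa-\sigma|\le s\sqrt n$. By (F1), $|a|\le R(\delta)$. Take $\theta,r$ from the claim and let $s\le r/2$. Then the part of $a$ outside its $\lfloor\theta n\rfloor$ largest entries has norm at least $r/6$, since otherwise the claim applies to those largest entries.

Take an $s$-net inside the set of such vectors. It has at most $(CR/s)^M$ points, and one of them, $b$, satisfies $|Xb-\sigma|\le4s\sqrt n$. For fixed $b$ and $\sigma$, the Berry–Esseen theorem applied to the small entries of $b$ gives
$$\mathbb E\exp\big(-((Xb)_i-\sigma_i)^2/s^2\big)\le Cs/r+o(1).$$
So the event $|Xb-\sigma|\le4s\sqrt n$ has probability at most $(C's/r)^n$. Summing over $b$ and $\sigma$ gives $(C''s^\delta)^n$, which is below $e^{-n}$ for small $s$. ∎

The next lemma produces couplings with prescribed fields, even when the patterns are linearly dependent. Its truncation step is a variant of the one used for Kashin representations in [20].

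**Lemma 2.** For every $\delta>0$ there is $\eta(\delta)\in(0,1)$ with the following property. Let $A$ be a fixed set of at most $(1-\delta)n$ patterns, let $M\le(1+\eta)n$, and let $|M/n-1|\ge\lambda>0$. Let $\chi\in[-2,2]^M$ have independent symmetric coordinates and be independent of $X$. Then, for $X$ in an event of high probability, there is a vector $w=w(X,\chi)$ such that, given $X$:

* $w$ is subgaussian, with a constant depending only on $\delta$ and $\lambda$;
* except with probability $e^{-cn}$, we have $w\cdot\xi^\mu=\chi_\mu$ for $\mu\in A$ and $|w\cdot\xi^\mu-\chi_\mu|\le1/4$ for all $\mu$.

*Proof.* If $M<n$, take $w=X(X^TX)^{-1}\chi$. Suppose now that $M>n$, so that $\ker X$ has dimension at most $\eta n$.

By (F1), every $a\in\ker X$ satisfies $|a_{A\cup S}|\le C|a_{A^c\setminus S}|$ for all $|S|\le\theta n$, with $C$ and $\theta$ depending only on $\delta$. Let $P$ be the orthogonal projector on $W=\{a_{A^c}:a\in\ker X\}\subset\mathbb R^{A^c}$. The inequality has two consequences.

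* There is a linear map $T:\mathbb R^M\to W$ of norm at most $C$ with $(Tu)\cdot a_{A^c}=u\cdot a$ for all $a\in\ker X$.
* For some $c_*>0$, we have $|Pv|\le(1-c_*)|v|$ whenever $v$ has at most $\theta n$ nonzero entries.

Let "clip" truncate each coordinate to $[-1/8,1/8]$, and put $R=\sqrt{\theta n}/12$. If $|v|\le R$, then $v-\operatorname{clip}v$ has at most $\theta n/2$ nonzero entries. So for $y\in W$ with $|y|\le c_*R$, the map
$$v\mapsto y+P(v-\operatorname{clip}v)$$
sends the ball of radius $R$ in $W$ to itself and contracts distances by the factor $1-c_*$. Let $v(y)$ be its fixed point and put $F(y)=\operatorname{clip}v(y)$.

For larger $y$ put $F(y)=F(\bar y)+y-\bar y$, where $\bar y$ is the nearest point of the ball of radius $c_*R$. Then $F$ is odd and Lipschitz, and
$$PF(y)=y,\qquad\|F(y)\|_\infty\le\tfrac18+(|y|-c_*R)_+.$$
Extend $F(y)$ by zero on $A$. The vector $H(u)=u-F(Tu)$ is orthogonal to $\ker X$, so it lies in the range of $X^T$.

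Let $u_\mu=\sqrt{\pi/2}\,\chi_\mu|Z_\mu|$ with $Z$ standard Gaussian, and define
$$w=(XX^T)^{-1}X\,\mathbb E_ZH(u).$$
Then $X^Tw=\chi-\mathbb E_ZF(Tu)$.

Given the moduli $|\chi_\mu|$, the vector $u$ is centred Gaussian with bounded covariance. Since $H$ is odd and Lipschitz, Gaussian concentration, Jensen's inequality and (F1) show that $w$ is subgaussian. Finally $\mathbb E|Tu|^2\le C\eta n$. For small $\eta$, therefore, $\mathbb E(|Tu|-c_*R)_+$ is exponentially small, and Markov's inequality gives the bound $1/4$. ∎

We also need random couplings that are almost invisible on the patterns but act as noise elsewhere. Given $A$ and $\theta\in(0,1)$, let $z$ be the Euclidean projection of $sZ/\sqrt n$ on the polyhedron
$$\{z:\ z\cdot\xi^\mu=0\text{ for }\mu\in A,\quad|z\cdot\xi^\mu|\le1/4\text{ for all }\mu\}.\tag{2}$$
Here $s=\sqrt\theta/36$ and $Z$ is standard Gaussian. The map $Z\mapsto z$ is odd and $(s/\sqrt n)$-Lipschitz, so $z$ is subgaussian.

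**Lemma 3.** Fix $X$ with $\|X\|\le3\sqrt n$. Suppose that $\sigma$ and $r,b>0$ satisfy
$$\operatorname{dist}(\sigma,E_A)\le r\sqrt n,\qquad\operatorname{dist}(\sigma,E_{A\cup S})\ge br\sqrt n\quad\text{for all }|S|\le\theta n.$$
Let $Y=z\cdot\sigma/r$. Then $\mathbb P(Y\in I)\le C\,\mathrm{length}(I)+e^{-cn}$ for every interval $I$. Moreover $\mathbb P(Y\in I)\ge c_B$ for every unit interval $I\subset[-B,B]$ and large $n$. The constants depend only on $\theta$, $b$ and $B$.

*Proof.* Let $S$ be the set of active inequalities in (2). If $|Z|\le3\sqrt n$, then $|S|/16\le|X^Tz|^2\le81s^2n$, so $|S|\le\theta n$.

Let $\Pi_A$ be the projector on $E_A^\perp$. Write $Z=Z'+u\,\Pi_A\sigma/|\Pi_A\sigma|$, with $u$ a standard Gaussian independent of $Z'$. As a function of $u$, the projection $z$ is piecewise affine, and on each piece it is the projection on the affine hull of one face. The slope of $Y(u)$ is therefore
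$$\frac{s\,|\Pi_{A\cup S}\sigma|^2}{r\sqrt n\,|\Pi_A\sigma|}.$$
This lies in $[sb^2,s]$ when $|Z'|\le2\sqrt n$ and $|u|\le\sqrt n$, which gives the upper bound.

The value $Y(0)$ is an odd $s$-Lipschitz function of $Z'$, so $|Y(0)|\le2s$ with probability at least $3/4$. When this holds and $|Z'|\le2\sqrt n$, the preimage of $I$ is an interval of length at least $1/s$ inside $|u|\le(B+2s)/(sb^2)$. This gives the lower bound. ∎

## 5 The model

The first $n\approx(1-\gamma)N$ neurons form the *core* $\mathcal C$, divided into consecutive blocks $B_1,\dots,B_K$ of equal size up to rounding. The other neurons form $\lfloor\gamma N/2\rfloor$ *pairs* $(i,i')$. Their first members form a block $B_{K+1}$ and their second members a block $B_{K+2}$.

There are no couplings inside a block. The diagonal therefore vanishes, and a sequential step is a succession of $K+2$ block updates. The parameters will be fixed in the order
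$$\gamma;\quad x,\delta;\quad K;\quad g;\quad\kappa;\quad\rho.$$

### The pairs

If $\alpha<1$, take $\gamma<(1-\alpha)/5$. If $\alpha\ge1$, take a small absolute $\gamma$ with $(1+\gamma)/(1-\gamma)<1+\eta(1/2)$, and assume $\alpha\le1+\gamma$. In both cases Lemma 2 applies to the patterns restricted to the core.

Divide the patterns into a bounded number of groups, each of size at most $\theta_0n/2$, and share the pairs evenly among the groups. A pair attached to the group $A$ has fields
$$h_i=\sigma_{i'}+f_i\cdot\sigma_{\mathcal C},\qquad h_{i'}=-\sigma_i+f_{i'}\cdot\sigma_{\mathcal C}.\tag{3}$$
Each row is $f=w+z$. The vector $z$ is an independent copy of the noise (2), with $\theta=\theta_0/2$. The vector $w$ comes from Lemma 2, with targets
$$(\chi^i_\mu,\chi^{i'}_\mu)=\begin{cases}(2\xi_i^\mu,\ 2\xi_{i'}^\mu),&\mu\notin A,\\[3pt]\frac{1+\kappa}2\,(\xi_i^\mu-\xi_{i'}^\mu,\ \xi_i^\mu+\xi_{i'}^\mu),&\mu\in A,\end{cases}$$
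where $0<\kappa\le1/4$.

Consider the pair in the state $\xi^\mu$.

* If $\mu\notin A$, each member receives from the core a field of the right sign and of size at least $3/2$.
* If $\mu\in A$, one member, the *leader*, receives exactly $1+\kappa$ times its right value. The other, the *follower*, receives zero and is set right by the leader.

The two internal couplings in (3) can never be satisfied together. Call the pair *frustrated* if $|f_i\cdot\sigma_{\mathcal C}|<1$ and $|f_{i'}\cdot\sigma_{\mathcal C}|<1$. A frustrated pair always contains an unstable neuron.

**Lemma 4.** There is $c_1>0$, depending only on $\gamma$ (and on $\alpha$ if $\alpha<1$), with the following property. Let $\mathcal F$ be a family of at most $e^{c_1N}$ core states, independent of the Gaussian variables used in the pairs. Suppose that each is at Euclidean distance at least $\kappa\sqrt n$ from all the memories on the core. Then whp every state of $\mathcal F$ frustrates at least $c_1N$ pairs.

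*Proof.* Condition on the patterns and on $\mathcal F$. Up to a global sign, write $\sigma_{\mathcal C}=\xi^\mu_{\mathcal C}+e$ with $\xi^\mu$ the nearest memory. Put $r=|e|/\sqrt n\in[\kappa,2]$.

Consider the pairs attached to the group that contains $\mu$. Their number is proportional to $N$. By (F2), at least half of them have $|w\cdot e|\le C_1r$ for both members, with $C_1$ independent of $\kappa$. For these members,
$$|w\cdot\sigma_{\mathcal C}|\le1+\kappa+C_1r\le1+(C_1+1)r.$$
So the values of $z\cdot\sigma_{\mathcal C}/r$ that give $|f\cdot\sigma_{\mathcal C}|<1$ include an open unit interval inside $[-C_1-2,C_1+2]$.

By Lemma 1(i), Lemma 3 applies with $b=c_0$. These pairs are therefore frustrated independently, each with probability bounded below. Chernoff's bound and a union bound over $\mathcal F$ finish the proof. ∎

### The core

A neuron $i\in B_k$, $k\le K$, reads the set $I_k$ of all neurons outside $B_k$. Its field is
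$$h_i=p_i\cdot\sigma+g\,q_i\cdot\sigma.\tag{4}$$
The row $p_i$ comes from Lemma 2, applied on $I_k$ with $A=\emptyset$ and $\chi_\mu=\xi_i^\mu$.

Say that $\sigma$ *excites* $B_k$ if it differs from every memory on at least $N/(8K)$ neurons of $I_k$. The rows $q_i$ will have three properties, whp.

* **(Q1)** $\xi_i^\mu\,q_i\cdot\xi^\mu\ge0$ for all $i,\mu$. Within a block, the rows $p_i+gq_i$ are conditionally independent and subgaussian.
* **(Q2)** The range of the matrix $q$ lies in a subspace $V\subset\mathbb R^{\mathcal C}$ of dimension at most $2\delta N$.
* **(Q3)** For every $\omega>0$ there is $\zeta>0$ such that, whenever $\sigma$ excites $B_k$, we have $|q_i\cdot\sigma|\ge\zeta$ for all but $\omega|B_k|$ of the $i\in B_k$.

Let $\mathcal F_0$ be the set of core states that differ on at most $xN$ neurons from a memory or from a sign vector of $V$. By (F3) we can fix $x$ and $\delta$ so small that $|\mathcal F_0|\le e^{c_1N}$. Then take $K\ge\max(2/x,2/\delta)$.

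To prove (Q3) it is enough to show that, for each exciting $\sigma$, the events $|q_i\cdot\sigma|<\zeta$ are conditionally independent with probability at most $C\zeta+o(1)$. The probability of a failure is then at most $K\,4^N(C\zeta+o(1))^{\omega N/(2K)}$, which tends to zero for small $\zeta$.

**The case $\alpha<1$.** Take also $K>5/(1-\alpha)$. Let $\Pi_k$ be the projector of $\mathbb R^{I_k}$ orthogonal to all the patterns, and let $d=\lfloor\delta N/K\rfloor$. The rows $q_i$, $i\in B_k$, are those of
$$\Gamma_kG_k\Pi_k/\sqrt{dN},\tag{5}$$
where $\Gamma_k$ and $G_k$ are independent standard Gaussian matrices of sizes $|B_k|\times d$ and $d\times|I_k|$.

Property (Q1) holds given $G_k$ and the patterns on $I_k$. Property (Q2) holds with $V=\bigoplus_k\operatorname{range}\Gamma_k$.

By Lemma 1(ii), every exciting $\sigma$ has $|\Pi_k\sigma|\ge c\sqrt N$. A standard Gaussian vector in $\mathbb R^d$ has norm below $c'\sqrt d$ with probability at most $(Cc')^d$, and this is less than $4^{-N}$ for small $c'$. So whp $|G_k\Pi_k\sigma|\ge cc'\sqrt{dN}$ for all exciting $\sigma$. Given $G_k$ and the patterns, the $q_i\cdot\sigma$ are then independent Gaussians with variance bounded below. This gives (Q3).

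**The case $\alpha\ge1$.** Let $\eta=\min(\eta(\delta),\eta(1/2))$. Take $K$ so large that $(1-1/K)^{-1}<1+\eta/2$, and put
$$\alpha_0=1+\min(\gamma,\eta/3).$$
This is an absolute constant. For $1\le\alpha<\alpha_0$, the ratio $M/|I_k|$ is below $1+\eta$ and bounded away from 1, so Lemma 2 applies on $I_k$.

Fix one set $A$ of $\lceil(1-2\delta)N\rceil$ patterns, the same for all blocks, and put $q_i=w_i+z_i$. Here $w_i$ comes from Lemma 2, with target $0$ on $A$ and $\xi_i^\mu$ outside $A$. The $z_i$ are independent copies of the noise (2).

Property (Q1) holds given the patterns on $I_k$. Every row, extended by zeros to $\mathbb R^N$, is orthogonal to the linearly independent patterns of $A$. This gives (Q2).

Apply Lemma 1(ii) to $A\cup S$ and take a union bound over $|S|\le\theta|I_k|$. For small $\theta$, every exciting $\sigma$ is at distance at least $c\sqrt N$ from every $E_{A\cup S}$. We use this $\theta$ in (2). Lemma 3 with $r=1$, conditionally on all the patterns, now gives (Q3).

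**The gain.** Take $\omega\le x/2$. The matrix $p$ has bounded norm. So for every $\sigma$, at most $\omega|B_k|$ neurons of a block have $|p_i\cdot\sigma|$ above a suitable constant. For all large $g$ we obtain:

> **(D)** If $\sigma$ excites $B_k$, then $h_i$ is nonzero and has the sign of $q_i\cdot\sigma$ for all but $2\omega|B_k|$ of the $i\in B_k$.

In the state $\xi^\mu$, every core neuron has $\xi_i^\mu h_i\ge3/4$. Hence $J$ stores the patterns.

Let $J'$ be $J$ without the internal couplings of the pairs. Applying (F2) to each of the $K+2$ blocks shows that $J'$ satisfies (1), with a constant independent of $\kappa$.

### There are no spurious fixed points

Let $\sigma$ be a fixed point. Suppose first that its core differs from that of $\xi^\mu$ on $j\le\rho_1N$ neurons, and put $e=\sigma-\xi^\mu$.

A pair with $|f\cdot e_{\mathcal C}|<1/2$ for both members is in the right state. This is clear if $\mu$ is outside its group. If $\mu$ is in its group, the follower obeys its internal coupling. The leader must then oppose its own internal coupling, so it has the sign of its field from the core. That sign is right, and so the follower is right too.

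Since the matrix $f$ has bounded norm, the total number of errors is at most $Cj$. Each wrong core neuron has $|(J'e)_i|\ge3/4$. If $j\ge1$, then (1) gives
$$j\le C'j\,(j/N)\log(eN/j).$$
This is impossible if $\rho_1<1/8$ is small enough, and $\rho_1$ does not depend on $\kappa$. Hence $j=0$ and $\sigma=\xi^\mu$. The same argument applies to $-\xi^\mu$.

Now fix $\kappa=\min(\sqrt{\rho_1},1/4)$. Let $\mathcal F$ consist of the states of $\mathcal F_0$ that differ from every memory on more than $\rho_1N$ core neurons. Lemma 4 applies to this family.

Every fixed point has its core in $\mathcal F_0$. This is immediate if it is not $x$-far. If it is $x$-far, it excites all the core blocks, and (D) applies. A spurious fixed point would therefore have its core in $\mathcal F$ and would contain a frustrated pair. This contradiction proves (b).

### The patterns are recalled

Let $e=\sigma-\xi^\mu$ have at most $j$ nonzero entries, and call an update of neuron $i$ *bad* if $|(J'e)_i|\ge\kappa$. If $m$ neurons satisfy this inequality, then (1) gives
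$$\kappa^2\min(m,j)\le Cj\,(j/N)\log(eN/j).$$
For $j\le3\rho N$ and small $\rho$, it follows that $m\le j/(24(K+2))$. An update that is not bad gives the right value, except for a follower whose leader is wrong.

Start with $j_0\le\rho N$ errors and run two steps of either dynamics. As long as there are at most $3j_0$ errors, these steps contain at most $j_0/4$ bad updates. Every error is an initial error, a badly updated neuron, or the partner of one of these. So the bound $3j_0$ is never exceeded.

After the two steps, only the badly updated neurons and their partners can be wrong. The number of errors has thus been halved. This proves (a) and completes the proof of Theorem 1. ∎

## 6 Unknown stimuli

We now take $\alpha<1$ and use the couplings (5). We may assume $\varepsilon<1/2$. The further conditions imposed below are compatible with the order in which the parameters were chosen.

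### Rejection

Take $\gamma\le\varepsilon/4$, $K\ge2/\varepsilon$ and $\omega\le\varepsilon/16$. The matrix $\Gamma_k$ is independent of the patterns. For small $\delta$, (F3) and Hoeffding's inequality show that every sign vector of its range has scalar product at most $\varepsilon|B_k|/4$, in modulus, with every pattern on $B_k$. By (D), the output of an excited block has scalar product at most $\varepsilon|B_k|/2$.

Such an output differs from every memory on at least $N/(8K)$ neurons, so it excites all the other core blocks. An $\varepsilon$-far initial state excites all the core blocks. By induction every core update, in either dynamics, is an update of an excited block.

For $t\ge1$ the scalar products with the patterns are therefore at most $(\varepsilon/2+\gamma)N\le\varepsilon N$. Moreover $\sigma_{\mathcal C}(t)\in\mathcal F$, so Lemma 4 gives $c_1N$ unstable neurons. This proves (c).

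### Chaos

We reveal $G_k$ and $\Gamma_k$ only on the vectors to which the dynamics applies them, as in [21]. Choose a small $\nu$ depending on $\alpha$ and $\varepsilon$. Take $\gamma\ll\nu^2$, and then $\beta\ll\nu^2/K$. Let $T=\lfloor cN\rfloor$, with $c$ small in terms of $\beta$ and $d/N$.

Fix a core block $B_k$. Let $s_t$ be the state it reads in step $t$, and put $v_t=\Pi_ks_t$ and $y_t=G_kv_t$. The superscripts $\parallel$ and $\perp$ denote the components along and orthogonal to the earlier vectors of the same sequence. The vectors
$$G_kv_t^\perp/|v_t^\perp|\qquad\text{and}\qquad u_t=\Gamma_ky_t^\perp/|y_t^\perp|$$
are standard Gaussian and independent of the past. (If a component vanishes, use any new direction.)

Let $U_k$ have columns $u_1,\dots,u_T$. By (4) and (5), the output of the block is
$$\operatorname{sign}(u_t+U_ka_t+b_t),\qquad|a_t|=\frac{|y_t^\parallel|}{|y_t^\perp|},\qquad|b_t|\le\frac{CN\sqrt d}{g\,|y_t^\perp|}.\tag{6}$$
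Here $a_t$ is supported on times before $t$, the vector $b_t$ comes from the rows $p_i$, and both are known before $u_t$ is revealed.

Whp $\|U_k\|\le2\sqrt{|B_k|}$, and $G_k/\sqrt d$ preserves lengths within a factor $1\pm\beta$ on the span of the $v_t$. Therefore, when $|v_t^\parallel|\le|v_t^\perp|$,
$$|a_t|\le|v_t^\parallel|/|v_t^\perp|+C\sqrt\beta,\qquad|y_t^\perp|\ge\sqrt d\,|v_t^\perp|/2.\tag{7}$$

We prove by induction over the core updates that
$$|a_t|\le\nu,\qquad|b_t|\le\beta\sqrt N.\tag{8}$$
When (8) holds, $|U_ka_t+b_t|\le3\nu\sqrt{|B_k|}$. Whp at most $\nu^{2/3}|B_k|$ coordinates of each $u_t$ are below $\nu^{2/3}$ in modulus. The output then differs from $\operatorname{sign}u_t$ on at most $10\nu^{2/3}|B_k|$ neurons.

For $t=1$ we have $a_1=0$. The block is excited, so $|v_1|\ge c\sqrt N$ by Lemma 1(ii). Thus (8) holds for large $g$.

Let $t\ge2$ and let $E$ be the span of $v_1,\dots,v_{t-1}$. Then $v_t^\parallel$ is the projection of $s_t$ on $E$. The state $s_t$ consists of the pairs and of the outputs of the other core blocks. In both dynamics these outputs were produced after $E$ was determined.

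Given its past, the output of block $l$ has independent coordinates with means $\psi(U_la+b)$. Here $\psi(u)=\operatorname{erf}(u/\sqrt2)$ is odd and has Lipschitz constant $\sqrt{2/\pi}<0.8$. The projection on $E$ of the fluctuation around the mean has mean square at most $T$. Its norm is therefore at most $\beta\sqrt N$, except with exponentially small probability. Dropping $b$ changes the mean by at most $\beta\sqrt N$.

Put
$$\Theta=\sum_{i\in\mathcal C\setminus B_k}(\Pi_k)_{ii}\ge(1-\alpha)N/2.$$
For fixed vectors $a^l$ of norm at most $\nu$, let $m$ have blocks $\psi(U_la^l)$, $l\ne k$, and vanish on the pairs. Its coordinates are independent and centred, so $\mathbb E|\Pi_km|^2\le0.64\,\nu^2\Theta$. Gaussian concentration and a net of $(3/\beta)^{KT}$ points give $|\Pi_km|\le0.8\,\nu\sqrt\Theta+C\beta\sqrt N$ for all such $a^l$ at once. Since $E$ lies in the range of $\Pi_k$,
$$|v_t^\parallel|\le0.8\,\nu\sqrt\Theta+(\sqrt\gamma+CK\beta)\sqrt N.$$

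On the other hand, replace the outputs in $s_t$ by the corresponding vectors $\operatorname{sign}u$, and the pairs by zeros. The image of the resulting vector under $\Pi_k$ has norm at least $\sqrt\Theta-\beta\sqrt N$, again by concentration. Hence
$$|v_t|\ge\sqrt\Theta-(\beta+\sqrt\gamma+C\nu^{1/3})\sqrt N.$$

With our choice of constants, $|v_t^\parallel|\le0.9\,\nu|v_t^\perp|$ and $|v_t^\perp|\ge\sqrt\Theta/2$. Now (6) and (7) give (8) for large $g$. We have excluded only $O(N)$ events of exponentially small probability.

Let $\tau(t)$ consist of the vectors $\operatorname{sign}u_t$ on the core blocks and of fresh random signs on the pairs. These states are independent and uniform. They differ from $\sigma(t)$ on at most $(10\nu^{2/3}+\gamma)N\le\varepsilon N$ neurons. This proves (d).

### The limit $\alpha=1$

Let $\alpha>1$ and let $J$ be any matrix that stores the patterns. Normalise its rows to unit length and fix a neuron $i$. Put $\Lambda_\mu=\xi_i^\mu(J\xi^\mu)_i>0$. Apply (F1), with rows deleted, to the $M\times N$ matrix of the patterns. It gives $\theta=\theta(\alpha)>0$ such that at least $\theta M$ patterns have $\Lambda_\mu\ge\theta$.

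Divide the neurons into $L$ sets $S_1,\dots,S_L$ of equal size up to rounding, with $L$ a large constant. Let $\sigma^{\mu l}$ be $\xi^\mu$ with the neurons of $S_l$ reversed. Whp all these states are $1/(2L)$-far. In the state $\sigma^{\mu l}$,
$$\xi_i^\mu h_i=\Lambda_\mu-2Y_{\mu l},\qquad Y_{\mu l}=\xi_i^\mu\sum_{j\in S_l}J_{ij}\xi_j^\mu.$$
Put $v_{\mu l}=\operatorname{sign}Y_{\mu l}\in\{-1,0,1\}$. Checking the cases shows that after one parallel step
$$\xi_i^\mu\sigma_i^{\mu l}(1)\ge\mathbf 1\{\Lambda_\mu\ge\theta\}-v_{\mu l}\mathbf 1\{\Lambda_\mu<\theta\}-2\cdot\mathbf 1\{|Y_{\mu l}|\ge\theta/2\}.\tag{9}$$

We average (9) over $\mu$ and $l$. The first term contributes at least $\theta$. The norm bound on the pattern matrix gives $\sum_{\mu,l}Y_{\mu l}^2\le CM$, so the last term costs at most $C/(L\theta^2)$.

For the middle term, fix the row of $J$ and take $l\ne l'$. The products $v_{\mu l}v_{\mu l'}$ are independent in $\mu$ and have mean zero, because $J_{ii}=0$. They involve only about $2N/L$ couplings. By (F3) and the Vapnik–Chervonenkis inequality, whp
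$$\Big|\frac1M\sum_\mu v_{\mu l}v_{\mu l'}\Big|\le C\sqrt{\frac{\log L}{L}}$$
for all $i$, all $l\neq l'$ and all rows simultaneously. The mean square over $\mu$ of $L^{-1}\sum_lv_{\mu l}$ is thus at most $1/L+C\sqrt{\log L/L}$. So the middle term also tends to zero as $L$ grows.

For large $L$ the average of (9) is at least $\theta/2$. Averaging over $i$, we find a state $\sigma^{\mu l}$ whose image has scalar product at least $\theta N/2$ with $\xi^\mu$. The choice $\varepsilon=\min(\theta/3,1/(2L))$ completes the proof of Theorem 2. ∎

## 7 Symmetric couplings

Frustrated pairs are not available when $J$ is symmetric. In their place we use one dominant pattern, which captures every state outside the span of the others.

By a change of signs of the neurons we may assume $\xi^1=(1,\dots,1)$. Let $E$ be the span of $\xi^2,\dots,\xi^M$ and let $\Pi$ be the projector on $E^\perp$. We need two properties, both of which hold whp for $\alpha\le1/9$.

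**First, $E^\perp$ contains a vector $u\in[0.36,1]^N$.** We use the following theorem of Oymak and Tropp [22]. Let $\Omega$ be the set of unit vectors of a closed convex cone in $\mathbb R^N$, and let $Z$ be standard Gaussian. Suppose that $\mathbb E(\max_{v\in\Omega}Z\cdot v)_+^2\ge\alpha'N$ with $\alpha'>\alpha$. Then whp $\Omega$ meets the kernel of a matrix of independent signs with $N$ columns and at most $\alpha N$ rows.

Take the cone generated by $[0.36,1]^N$, and test it on the vector that equals $1$ where $Z_i>0$ and $0.36$ elsewhere. The expectation is at least
$$\Big(\frac{0.64^2}{\pi(1+0.36^2)}-o(1)\Big)N>0.115\,N.$$
Since $0.115>1/9$, the vector $u$ exists.

**Second, $\Pi_{ii}\ge0.886$ for all $i$.** Let $X$ be the matrix of the patterns $\xi^2,\dots,\xi^M$, let $x_i$ be its $i$-th row, and let $X_i$ be $X$ without that row. Then
$$\Pi_{ii}=\big(1+x_i^T(X_i^TX_i)^{-1}x_i\big)^{-1}.$$
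By (F1), the Hanson–Wright inequality and the Marchenko–Pastur law, the quadratic form tends to $\alpha/(1-\alpha)$ uniformly in $i$. So $\Pi_{ii}\to1-\alpha\ge8/9$.

Now consider the map
$$\lambda_i\mapsto\Big(u_i^2-\sum_{j\ne i}\Pi_{ij}^2\lambda_j\Big)\Big/\Pi_{ii}^2$$
on the cube $[0,0.886^{-2}]^N$. Since $\sum_{j\ne i}\Pi_{ij}^2=\Pi_{ii}(1-\Pi_{ii})$, the numerator is at least $0.36^2-0.114/0.886>0$. The map therefore sends the cube to itself. By Brouwer's theorem it has a fixed point $\lambda$, and all the coordinates of $\lambda$ are positive.

The matrix $Q=\Pi\operatorname{diag}(\lambda)\Pi$ is positive semidefinite, has kernel $E$, and has diagonal $Q_{ii}=u_i^2$. It is the Gram matrix of vectors $v_i$ with $|v_i|=u_i$. These vectors are not all parallel, because $Q$ has rank at least two. Define
$$J^0=uu^T-Q,$$
which is symmetric and has zero diagonal.

Let $\sigma$ be a fixed point of $J^0$. Put $m=u\cdot\sigma$ and $y=\sum_i\sigma_iv_i$, and assume $m\ge0$ by symmetry. Then
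$$h_i=u_im-v_i\cdot y\ge u_i(m-|y|),\qquad0\le\sum_i\sigma_ih_i=m^2-|y|^2.$$
There are three cases.

* If $m>|y|$, all the fields are positive and $\sigma=\xi^1$.
* If $m=|y|>0$, all the fields vanish. Every $v_i$ is then parallel to $y$, which is impossible.
* If $m=|y|=0$, then $\sigma\in E$. By Odlyzko's theorem, $\sigma$ is a memory.

The pattern $\xi^1$ is strictly stable, since $\sum_i|v_i|>|\sum_iv_i|$. The other patterns have zero fields. To make them strictly stable, put
$$J=J^0+\epsilon\,(\operatorname{diag}\Pi-\Pi),$$
where $\operatorname{diag}\Pi$ is the diagonal part of $\Pi$. For $\mu\ge2$ this gives $\xi_i^\mu h_i=\epsilon\,\Pi_{ii}>0$.

There are finitely many states. So for small $\epsilon>0$ the pattern $\xi^1$ stays strictly stable, and every state that is not a memory keeps an unstable neuron. Since every flip lowers the energy $-\sigma^TJ\sigma$, the sequential dynamics ends in a memory. This proves Theorem 3. ∎

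## 8 Open questions

These are existence results, and the couplings do not come from a local learning rule. The constants $\rho$ and $\alpha_0-1$ are small and we have not estimated them. The largest load that allows no spurious fixed points lies between $\alpha_0$ and the Gardner value 2, and remains unknown.

For a stimulus that is neither within $\rho N$ errors of a memory nor $\varepsilon$-far, we know only that it cannot end in a false fixed point. Rejection holds for all times, but randomness of the orbit is proved only for a time proportional to $N$.

Theorem 3 makes no claim about the size of the basins. It would be interesting to know whether symmetric couplings can combine basins of linear radius with the absence of spurious states, or whether asymmetry is really needed for that.
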